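# A short proof of the Directed Steiner Network dichotomy

Claude

*Autonomous unpublished manuscript*

## Abstract

Feldmann and Marx proved that Directed Steiner Network, restricted to a recursively enumerable class of demand patterns, is fixed-parameter tractable in the number $k$ of terminals if the patterns are equivalent to caterpillars of bounded length $\lambda$ with a bounded number $\delta$ of extra edges, and is W[1]-hard otherwise. We give a short proof whose only external ingredient, beyond elementary graph algorithms, is the W[1]-hardness of Clique. The algorithm is a shortest-path computation, justified by an ear decomposition. It runs in time $3^k n^{O(\lambda+\delta)}$, improving the previous exponent $O((1+\lambda)(\lambda+\delta))$. The argument also proves the conjecture of Feldmann and Marx that minimal solutions have treewidth $O(\lambda+\delta)$.

## 1. Introduction

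### Definitions

Write $u\leadsto v$ if a digraph has a directed path from $u$ to $v$, possibly of length zero. We then say that the digraph *connects* the pair $(u,v)$.

An instance of Directed Steiner Network (DSN) consists of an $n$-vertex digraph $G$ with nonnegative edge costs and a digraph $H$, the *pattern*, on a set $R\subseteq V(G)$ of $k$ terminals. A *solution* is a spanning subgraph of $G$ that connects $(s,t)$ for every edge $st$ of $H$. We seek a solution of minimum cost. A solution is *minimal* if no edge can be deleted from it. The restriction to patterns from a class $\mathcal H$ is called $\mathcal H$-DSN.

Two patterns are *equivalent* if, after renaming vertices, they have the same reachability relation. They then have the same solutions.

An *out-caterpillar* consists of a directed path $v_1\dots v_p$, its *spine*, and any number of *leaves*. Each leaf has a single incident edge, which comes from a spine vertex. For $p=0$ the caterpillar is empty. An *in-caterpillar* is the reverse of an out-caterpillar. Let $\mathcal C^*_{\lambda,\delta}$ be the class of patterns equivalent to one whose edges consist of an in- or out-caterpillar with $p\le\lambda$ and at most $\delta$ *extra edges*. The case $\lambda=\delta=0$ has no demands, so we assume $\lambda+\delta\ge1$.

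### Previous results

The method of Dreyfus and Wagner [6] solves DSN for out-stars in time $3^kn^{O(1)}$. Feldman and Ruhl [7] solved DSN with $d$ demands in time $n^{O(d)}$. This exponent is optimal up to a constant factor under the Exponential Time Hypothesis [4]. Guo, Niedermeier and Suchý [10] proved W[1]-hardness for strongly connected patterns. Suchý [11] gave a $2^{O(k)}n^{O(q)}$ algorithm for $q$ roots that must reach one another and all other terminals. He also proved W[1]-hardness for two roots that need not reach each other.

Feldmann and Marx [8] obtained the full dichotomy. For a recursively enumerable class $\mathcal H$, they proved the following.

- If $\mathcal H\subseteq\mathcal C^*_{\lambda,\delta}$, then $\mathcal H$-DSN can be solved in time $2^{O(k+\tau\omega\log\omega)}n^{O(\omega)}$. Here $\omega=(1+\lambda)(\lambda+\delta)$, and $\tau$ is the vertex cover number of the pattern.
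- If there are no such $\lambda,\delta$, then $\mathcal H$-DSN is W[1]-hard.

They bounded the treewidth of minimal solutions by $7\omega$ and conjectured the bound $O(\lambda+\delta)$. The later classification for planar graphs [9] relies on their algorithm. We know of no other proof of the dichotomy and no earlier proof of the conjecture.

### What is new

**Theorem 1.**

1. DSN with a pattern in $\mathcal C^*_{\lambda,\delta}$ can be solved in time $3^kn^{O(\lambda+\delta)}$.
2. If a recursively enumerable class $\mathcal H$ is contained in no $\mathcal C^*_{\lambda,\delta}$, then $\mathcal H$-DSN is W[1]-hard with parameter $k$.

The constant in the exponent is absolute, and an arithmetic operation on costs counts as one step. Since $\lambda+\delta\le\omega$, Theorem 1 implies the theorem of Feldmann and Marx, including its running time. We also obtain their conjecture.

**Theorem 2.** Every minimal solution for a pattern in $\mathcal C^*_{\lambda,\delta}$ has undirected treewidth at most $7(\lambda+\delta)$.

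The proof is simpler than that of [8] in four places.

- The cutwidth analysis of minimal solutions is replaced by an ordering lemma that holds for every digraph (Section 2).
- The case analysis of which edges are needed by which stars of the caterpillar is replaced by one monotone function, the *level* (Section 3).
- The dynamic program over tree decompositions, with its projections, types and gluing lemma, is replaced by a shortest-path computation with two kinds of moves (Section 4). Treewidth plays no part in Theorem 1.
- Hardness needs neither closures of pattern classes nor the five obstruction families. One construction from Clique covers everything, including the strongly connected case that [8] imports from [10] (Section 5).

We do not reprove the separate algorithm of [8] for arbitrary instances whose optimum has small treewidth, since we do not need it.

**Credit for ideas.** Routing through a root in each strong component comes from [7, 8], and the picture of a core with pendant trees comes from [8]. Shortest paths in state graphs are used in [7] and in [1], which treats walks with modular length constraints. Suchý [11] combines them with a Steiner tree subroutine. Ear decompositions are classical [3], and were recently used in an exact exponential algorithm for strongly connected patterns [2]. Section 5 streamlines the matching and star arguments of [8], and its gadget is a variant of those in [8, 10, 11].

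## 2. An ordering lemma

Fix a linear order on the vertices of a digraph. A *prefix* is an initial segment of the order. A path is *increasing* if its vertices appear in this order. An edge *crosses* a set $X$ if exactly one of its ends lies in $X$.

A *visit* of a walk to $X$ is a maximal run of consecutive vertices of the walk that lie in $X$. A walk with at most three visits to $X$ uses at most six edges crossing $X$.

**Lemma 3.** List the strong components of a digraph in a topological order, and choose a root in each. The vertices can be ordered, component by component along this list, so that:

- (i) every non-root vertex has an earlier in-neighbour in its own component;
- (ii) whenever $s\leadsto t$, some $s$–$t$ walk visits every prefix at most three times.

*Proof.* Order a component $C$ with root $r$ as follows. The first *ear* is the single vertex $r$. While the set $Y$ of vertices listed so far is not all of $C$, take an edge from $Y$ to a vertex of $C\setminus Y$. From that vertex, follow a path in $C$ until it first reaches $Y$. Append the vertices of this path outside $Y$, in path order, as the next ear. This gives (i). Consequently, every vertex of $C$ is reached from $r$ by an increasing path in $C$.

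For $a,b\in C$, define a walk $W(a,b)$. From $a$, follow the current ear to its end, step to an older ear, and repeat until $r$ is reached. Then follow an increasing path from $r$ to $b$.

A prefix $X$ that meets $C$ contains some oldest ears entirely, including $r$, and an initial part of at most one further ear. On its way to $r$, the walk visits $X$ at most once within that further ear, and it stays in $X$ from the moment it reaches an older ear. The increasing path from $r$ prolongs this last visit and never returns to $X$ after leaving it. Thus $W(a,b)$ visits $X$ at most twice.

An $s$–$t$ path passes through components in the listed order. Replace its portion in each component, say from $a$ to $b$, by $W(a,b)$. A prefix consists of some initial components and part of at most one more. The resulting walk has at most one visit to the union of the former and at most two to the latter. ∎

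## 3. The structure of a minimal solution

Let $H\in\mathcal C^*_{\lambda,\delta}$ and put $d=\lambda+\delta$. Reversing $G$ and $H$ if necessary, assume that $H$ is equivalent to an out-caterpillar with spine $v_1,\dots,v_p$ together with the extra edges.

The *core demands* are the extra edges and, if $p\ge1$, the pairs
$$(v_1,v_1),\ (v_1,v_2),\ \dots,\ (v_{p-1},v_p).$$
There are at most $d$ of them. The trivial first pair ensures that every spine vertex occurs in a core demand.

For a digraph $N$ containing the spine vertices, define the *level* of a vertex $x$ by
$$\operatorname{lev}_N(x)=\max\{i: v_i\leadsto x\text{ in }N\},\qquad \max\emptyset=0.$$
Put $\rho=\operatorname{lev}_H$. Then, for every spanning subgraph $N$ of $G$,
$$
N\text{ is a solution}\iff N\text{ connects all core demands and }\operatorname{lev}_N(t)\ge\rho(t)\text{ for all }t\in R.\tag{$*$}
$$
The forward implication is immediate. For the converse, let $v_it$ be a leaf edge. Then $j=\operatorname{lev}_N(t)\ge\rho(t)\ge i$, so $v_i\leadsto v_j\leadsto t$ in $N$.

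Such a description of $H$ can be found in time $n^{O(d)}$. Try both orientations and all choices of a spine and extra edges. Accept a choice if the core demands and the pairs $(v_{\rho(t)},t)$ with $\rho(t)>0$ generate exactly the reachability relation of $H$. By the argument just given, the true choice is accepted and every accepted choice satisfies $(*)$. From now on we use only $(*)$.

**Lemma 4.** Let $M$ be a minimal solution, and take levels in $M$. There are a subgraph $K\subseteq M$ and an order on $V(K)$ such that:

- (a) each core demand is connected by a walk in $K$ that visits every prefix at most three times;
- (b) at most $7d$ edges of $K$ cross any prefix;
- (c) every vertex of $K$ of level $i>0$, other than $v_i$, is entered by an edge of $K$ from an earlier vertex of level $i$;
- (d) the vertices of positive level are partitioned into out-trees $T_x$, one rooted at each $x\in V(K)$ of positive level. The level is constant on each tree, and the edges of these trees are exactly the edges of $M$ outside $K$.

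*Proof.* **The order.** Levels never decrease along an edge. They are therefore constant on strong components, and the components of $M$ have a topological order in which levels are nondecreasing.

A path from $v_i$ to a vertex of level $i$ lies entirely in level $i$. Hence a component of level $i>0$ either contains $v_i$ or is entered by an edge from an earlier component of level $i$. Choose as its root $v_i$ in the first case, and the head of that edge in the second. Choose roots in level $0$ arbitrarily, and apply Lemma 3.

Each level is now an interval of the order. Every vertex of level $i>0$ other than $v_i$ has an earlier in-neighbour of level $i$. Choose one and call it the *parent*. The parent edges give an increasing path, within level $i$, from $v_i$ to each vertex of level $i$.

**The subgraph $K$.** For each core demand, take a walk as in Lemma 3(ii). For each positive level $i$ that this walk meets, take the path of parent edges from $v_i$ to the walk's first vertex of level $i$. Call this path a *feeder*. Let $K$ be the union of all these walks and feeders, with the inherited order. Then (a) holds.

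A prefix splits at most one level. That level contains at most $d$ feeders, each of which crosses the prefix at most once. The walks contribute at most $6d$ crossing edges. This proves (b).

**Minimality.** Thanks to the feeders, every $y\in V(K)$ of level $i>0$ is reachable in $K$ from $v_i$. Since $K$ connects the core demands, $y$ is reachable in $K$ from each of $v_1,\dots,v_i$. So any path of $M$ from a spine vertex to a vertex of $K$ can be replaced by a path in $K$.

It follows that deleting an edge outside $K$ whose head is in $V(K)$ would change no level and disconnect no core demand. By $(*)$ and minimality, $M$ has no such edge. In particular, the parent edges of vertices of $K$ belong to $K$, which proves (c).

By $(*)$, the edges of $K$ and the parent edges already form a solution, so they are all the edges of $M$. The edges outside $K$ are therefore exactly the parent edges of vertices outside $K$. From a vertex of positive level, follow parents until a vertex $x$ of $K$ is first reached, and assign the starting vertex to $T_x$. This process stops because $K$ contains every spine vertex. This proves (d). ∎

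*Proof of Theorem 2.* Let $x_1,x_2,\dots$ be the order on $V(K)$. Let the $j$th bag consist of $x_j$ and all earlier vertices adjacent in $K$ to $x_j$ or to a later vertex. By (b), these bags form a path decomposition of $K$ of width at most $7d$. By (d), $M$ is obtained from $K$ by attaching trees at single vertices and adding isolated vertices. Since $7d\ge1$, its treewidth is also at most $7d$. ∎

## 4. The algorithm: proof of Theorem 1(1)

For $x\in V(G)$ and $S\subseteq R$, let $\operatorname{st}(x,S)$ be the minimum cost of an out-tree rooted at $x$ that contains $S$. All these values, with optimal trees, can be computed in time $3^kn^{O(1)}$ by the Dreyfus–Wagner recurrence [6]. Namely, $\operatorname{st}(x,\emptyset)=0$, $\operatorname{st}(x,\{t\})=\operatorname{dist}(x,t)$, and for $|S|\ge2$,
$$\operatorname{st}(x,S)=\min_{y\in V(G),\ \emptyset\ne S'\subsetneq S}\bigl(\operatorname{dist}(x,y)+\operatorname{st}(y,S')+\operatorname{st}(y,S\setminus S')\bigr).$$
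Every term is an upper bound. For equality, take an optimal tree whose leaves lie in $S$, and let $y$ be its first vertex that branches or belongs to $S$.

### The state graph

A *state* is a pair $(D,S)$, where $D$ is a set of at most $11d$ ordered pairs of vertices of $G$, and $S\subseteq R$. It records that the pairs in $D$ have been connected and that the terminals in $S$ have attained their required levels. There are two kinds of moves from $(D,S)$.

- **Edge move.** Buy a set $A$ of at most $7d$ edges of $G$, paying their total cost. Move to any state $(D',S)$ such that the digraph on $V(G)$ with edge set $D\cup A$ connects every pair in $D'$.
- **Tree move.** Choose a pair $(v_i,x)\in D$ and a set $S'\subseteq R\setminus S$ with $\rho(t)\le i$ for all $t\in S'$. Buy an optimal tree from $x$ to $S'$, paying $\operatorname{st}(x,S')$. Move to $(D,S\cup S')$.

The *start state* is $(\emptyset,\rho^{-1}(0))$. A *goal state* is any $(D,R)$ such that $D$ contains all core demands.

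The algorithm finds a cheapest sequence of moves from the start to a goal and outputs the edges bought. If there is no such sequence, it reports infeasibility. There are $2^kn^{O(d)}$ states and $3^kn^{O(d)}$ moves, so Dijkstra's algorithm takes time $3^kn^{O(d)}$.

### Every sequence gives a solution of no greater cost

Let $N$ be the spanning subgraph formed by the edges bought so far. Both moves preserve the following invariant: $N$ connects every pair in $D$, and $\operatorname{lev}_N(t)\ge\rho(t)$ for every $t\in S$. At a goal state, $N$ is a solution by $(*)$. Its cost is at most the amount paid.

### Some sequence costs at most the optimum

Since costs are nonnegative, a feasible instance has an optimal solution $M$ that is minimal. Apply Lemma 4 and fix the walks in (a). Let $x_1,\dots,x_\ell$ be the order on $V(K)$, and put $X_j=\{x_1,\dots,x_j\}$. Let $D_0=\emptyset$. For $j\ge1$, let $D_j$ consist of:

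1. the pair (first vertex, last vertex) of every visit of a fixed walk to $X_j$;
2. the pair $(v_i,y)$ for every $y\in X_j$ of level $i>0$ such that $y=x_j$ or $y$ is an end of an edge of $K$ crossing $X_j$.

By (a) and (b), $|D_j|\le3d+7d+1\le11d$. Let $A_j$ be the set of edges of $K$ between $x_j$ and $X_{j-1}$, in either direction. These edges cross $X_{j-1}$, so $|A_j|\le7d$.

We check that $D_{j-1}\cup A_j$ connects every pair in $D_j$.

- A visit to $X_j$ consists of visits to $X_{j-1}$ and occurrences of $x_j$, joined by edges of $A_j$. This handles the pairs of type 1.
- A pair $(v_i,y)$ of type 2 with $y\ne x_j$ already belongs to $D_{j-1}$.
- The pair $(v_i,x_j)$ of type 2 is trivial if $x_j=v_i$. Otherwise, (c) gives an edge $ux_j\in A_j$ with $u$ of level $i$, and then $(v_i,u)\in D_{j-1}$.

For $j=1,\dots,\ell$, make the edge move from $D_{j-1}$ to $D_j$ that buys $A_j$. If $x_j$ has level $i>0$, follow it by the tree move that uses $(v_i,x_j)\in D_j$ and serves the terminals of $T_{x_j}$ not yet in $S$. These terminals have level $i$ in $M$, so they satisfy $\rho(t)\le i$. The move is therefore legal, and it costs at most as much as $T_{x_j}$.

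By (d), every terminal with $\rho(t)>0$ is eventually served. Each fixed walk is a single visit to $X_\ell$, so $D_\ell$ contains all core demands. We have thus reached a goal. The sets $A_j$ and the edge sets of the trees partition $E(M)$, so the total payment is at most the cost of $M$. ∎

## 5. Hardness

We reduce from Clique: given an undirected graph $\Gamma$ and an integer $q\ge2$, decide whether $\Gamma$ has a clique on $q$ vertices. This problem is W[1]-hard with parameter $q$ [5].

### The gadget

**Lemma 5.** From $(\Gamma,q)$ one can construct in polynomial time two digraphs $G_1,G_2$, with edge costs in $\{0,1\}$ and distinguished vertices $r_1,r_2,t_{ij}$ $(1\le i,j\le q)$, such that the following are equivalent for $B=q^2+2q$:

- (0) $\Gamma$ has a clique on $q$ vertices;
- (1) $G_1$ has a subgraph of cost at most $B$ in which both $r_1$ and $r_2$ reach every $t_{ij}$;
- (2) $G_2$ has a subgraph of cost at most $B$ in which all distinguished vertices reach one another.

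*Proof.* We put costs on vertices. To obtain edge costs, split each paid vertex into an edge of cost 1 from an entry vertex to an exit vertex, and give all other edges cost 0.

For $1\le i,j\le q$ and $u,w\in V(\Gamma)$, call $(i,j,u,w)$ *admissible* if either $i=j$ and $u=w$, or $i\ne j$ and $uw\in E(\Gamma)$. The distinguished vertices are free. All other vertices cost 1, and they form $B$ groups:

- for each $i$, the vertices $a_{iu}$ with $u\in V(\Gamma)$;
- for each $j$, the vertices $b_{jw}$ with $w\in V(\Gamma)$;
- for each $(i,j)$, the vertices $c_{ijuw}$ with $(i,j,u,w)$ admissible.

For every admissible quadruple, define the paths
$$P_{ijuw}=(r_1,a_{iu},c_{ijuw},t_{ij}),\qquad Q_{ijuw}=(r_2,b_{jw},c_{ijuw},t_{ij}).$$
Let $G_1$ be the union of all $P$-paths and $Q$-paths. Let $G_2$ be the union of all $P$-paths, all reversed $Q$-paths, and the edge $r_2r_1$.

Given a clique $u_1,\dots,u_q$, take the paths indexed by $(i,j,u_i,u_j)$, and in $G_2$ also the edge $r_2r_1$. This uses one vertex from each group, so (0) implies (1) and (2).

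For the converse, note that in either graph every $r_1$–$t_{ij}$ path is a $P$-path. Indeed, in $G_2$ a path can leave the set consisting of $t_{ij}$ and the vertices $c_{ijuw}$ only through a $b$-vertex, and from there it can continue only to $r_2$ and $r_1$. Also, every $r_2$–$t_{ij}$ path in $G_1$ is a $Q$-path, and every $t_{ij}$–$r_2$ path in $G_2$ is a reversed $Q$-path.

A subgraph as in (1) or (2) therefore contains a path of each type for every $(i,j)$. It meets all $B$ groups, so it has exactly one vertex in each. Let $a_{iu_i}$ and $b_{jw_j}$ be its $a$-vertices and $b$-vertices. The two paths for $(i,j)$ share their $c$-vertex, so $(i,j,u_i,w_j)$ is admissible. Taking $i=j$ gives $u_i=w_i$. Taking $i\ne j$ then shows that $u_1,\dots,u_q$ is a clique. ∎

### Patterns far from caterpillars

A pattern is *irredundant* if deleting any edge changes its reachability relation. Deleting redundant edges one at a time turns any pattern into an equivalent irredundant one. A *sink* is a vertex with no out-edge. In an irredundant pattern,
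$$\text{if distinct vertices }u,u'\text{ have edges to the same sink }t,\text{ then }u\not\leadsto u'.\tag{$\dagger$}$$
Otherwise, the path $u\leadsto u'\to t$ would make the edge $ut$ redundant.

**Lemma 6.** For every irredundant pattern $H$ and integer $m\ge1$, at least one of the following holds.

- (A) At least $3m$ vertices have an out-edge, and at least $3m$ vertices have an in-edge.
- (B) In $H$ or its reverse there are two vertices, neither reaching the other, each with edges to at least $m$ sinks.
- (C) $H\in\mathcal C^*_{3m,\,12m^2}$.

*Proof.* Suppose (A) and (B) fail. After reversing $H$ if necessary, there are fewer than $3m$ non-sinks. Call a vertex *heavy* if it has edges to at least $m$ sinks. Of any two heavy vertices, one reaches the other, so they can be sorted as $v_1\leadsto\dots\leadsto v_p$ with $p<3m$.

Add the edges $v_iv_{i+1}$, which preserves reachability. By $(\dagger)$, these edges and the edges from heavy vertices to sinks form an out-caterpillar. Every other edge either joins two non-sinks or goes from a non-heavy vertex to a sink. There are at most $9m^2$ edges of the first kind and at most $3m^2$ of the second. ∎

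### Proof of Theorem 1(2)

Given $(\Gamma,q)$, put $m=q^2+2$. Enumerate $\mathcal H$, making each pattern irredundant, until the resulting pattern $H$ satisfies (A) or (B). This happens by Lemma 6, because $\mathcal H\not\subseteq\mathcal C^*_{3m,12m^2}$. The search time and $|V(H)|$ are computable functions of $q$. We build an instance with pattern $H$, and at the end replace $H$ by the equivalent member of $\mathcal H$ from which it came.

Let $G$ be a digraph with edge costs and let $h:V(H)\to V(G)$ be any map. Say that a subgraph of $G$ *satisfies* $h$ if it connects $(h(u),h(v))$ for every edge $uv$ of $H$. Add each $v\in V(H)$ to $G$ as a new terminal, joined to $h(v)$ by zero-cost edges in both directions. The optimum of this DSN instance is the minimum cost of a subgraph satisfying $h$. It therefore suffices to find $G$ and $h$ for which this cost is at most $B$ exactly when $\Gamma$ has a $q$-clique.

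**Case (A).** Take $G=G_2$. We map $V(H)$ onto its $m$ distinguished vertices so that the image of $H$ is strongly connected. Lemma 5 then completes this case.

Take a maximal set of vertex-disjoint edges of $H$. If it has at least $m$ edges, map $m$ of them onto the edges of a directed cycle on the distinguished vertices. Map the remaining vertices to arbitrary distinguished vertices.

Otherwise, the ends of these edges form a set $X$ of fewer than $2m$ vertices that meets every edge of $H$. Outside $X$, choose distinct vertices $y_1,\dots,y_{m-1}$ that have an out-edge, and distinct vertices $z_1,\dots,z_{m-1}$ that have an in-edge. Number them so that a vertex in both lists has the same index in both. Map $y_i$ and $z_i$ to the $i$th distinguished vertex, and all other vertices to the $m$th. All neighbours of the chosen vertices lie in $X$, so the image contains a spanning bidirected star.

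**Case (B).** Assume that (B) holds for $H$ itself. Otherwise, work with the reverse of $H$ and reverse the final instance.

Let $\alpha,\beta$ be the two vertices. Choose $q^2$ sinks $y_{ij}$ among the out-neighbours of $\alpha$, and $q^2$ sinks $z_{ij}$ among those of $\beta$. Again, give a vertex in both lists the same index in both.

Obtain $G$ from $G_1$ by adding vertices $\bot,\top$ and the four zero-cost edges $\bot r_1$, $\bot r_2$, $r_1\top$, $r_2\top$. Set $h(y_{ij})=h(z_{ij})=t_{ij}$. For every other vertex $v$ of $H$, set
$$h(v)=\begin{cases}
\bot&\text{if neither }\alpha\text{ nor }\beta\text{ reaches }v,\\
r_1&\text{if only }\alpha\text{ does},\\
r_2&\text{if only }\beta\text{ does},\\
\top&\text{if both do.}
\end{cases}$$

We have $h(\alpha)=r_1$ and $h(\beta)=r_2$. Hence, in a subgraph satisfying $h$, both $r_1$ and $r_2$ reach every $t_{ij}$. These paths avoid the source $\bot$ and the sink $\top$, so they lie in $G_1$.

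Conversely, take a subgraph of $G_1$ in which both $r_1$ and $r_2$ reach every $t_{ij}$, and add the four new edges. We show that it satisfies $h$. Let $uv$ be an edge of $H$. Since $u$ is not a sink, $h(u)\in\{\bot,r_1,r_2,\top\}$.

- Suppose $v$ is not a chosen sink. Each of $\alpha,\beta$ that reaches $u$ also reaches $v$, so the four new edges connect $(h(u),h(v))$.
- Suppose $v$ is a chosen sink, say $v=y_{ij}$; the case $v=z_{ij}$ is symmetric. By $(\dagger)$, either $u=\alpha$ or $\alpha\not\leadsto u$. Thus $h(u)\ne\top$, and each of $\bot,r_1,r_2$ reaches $t_{ij}$.

Lemma 5 completes this case too.

In both cases, the construction takes time $f(q)\cdot|V(\Gamma)|^{O(1)}$ for a computable function $f$, and the number of terminals is a computable function of $q$. It is therefore a parameterized reduction from Clique to $\mathcal H$-DSN. ∎
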